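\documentclass[11pt]{amsart}
\usepackage[text={420pt,650pt},centering]{geometry}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{assumption}[proposition]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hh}{H^1_{\mathrm{hyp}}}
\newcommand{\Ho}{H^1_{\mathrm{hyp},0}}
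\newcommand{\Hm}{H^1_{\mathrm{hyp},-}}
\newcommand{\Hk}{H^1_{\mathrm{kin}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The kinetic Dirichlet problem in rough domains]
{The Dirichlet problem for the kinetic\\ Fokker-Planck equation in rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Dirichlet problem for the Kramers equation is well posed in the energy space $\Hh$ on every bounded open set. The coefficients are only bounded and measurable, the force need not be conservative or small, and the estimate depends on the domain only through its diameter. If the boundary has finite area and a normal almost everywhere, for instance if it is Lipschitz, then every $\Hh$ function has a strong trace and arbitrary square-integrable inflow data can be prescribed. For such domains, the problem is solvable in the closure of the smooth functions vanishing on the inflow boundary if and only if the normal is continuous almost everywhere. This answers the solvability question of Albritton, Armstrong, Mourrat and Novack for all $C^1$ domains, and shows that the answer changes for Lipschitz domains. We also remove the assumption of a conservative force from their theorem on the torus, and prove well-posedness and exponential convergence to equilibrium for the Cauchy-Dirichlet problem.
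\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and informal summary of results}

This paper concerns the \emph{Kramers equation}
\begin{equation}\label{e.kramers}
\cL f:=\nabla_v^*(\ba\nabla_v f)+v\cdot\nabla_x f+\bb\cdot\nabla_v f=f^*\quad\text{in } U\times\R^d
\end{equation}
and its time-dependent counterpart, the \emph{kinetic Fokker-Planck equation}
\begin{equation}\label{e.kfp}
\partial_t f+\cL f=f^*\quad\text{in } (0,t_1)\times U\times\R^d .
\end{equation}
Here $\nabla_v^*G:=-\nabla_v\cdot G+v\cdot G$, so the first term of \eqref{e.kramers} is $-\Delta_vf+v\cdot\nabla_vf$ when $\ba=I$. Boundary values are prescribed only on the inflow boundary, where $v$ points into $U$.

Albritton, Armstrong, Mourrat and Novack \cite{AAMN} developed a theory of these equations in a space $\Hh$ which plays the role of $H^1$ for elliptic equations. Their well-posedness result \cite[Theorem 1.2]{AAMN} covers $U=\T^d$, $\ba=I$ and $\bb=-\nabla W(x)$. On a bounded $C^1$ domain they express the boundary condition through $\Ho(U)$, the closure of the smooth functions vanishing on the inflow boundary, and they leave unique solvability open \cite[Section 1.3]{AAMN}. The obstacle, described in \cite[Remark 4.3]{AAMN}, is to show that a function which vanishes on the inflow boundary belongs to this closure. The case $d=1$ goes back to Baouendi and Grisvard \cite{BG}.

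One might hope to proceed through an $L^2$ trace inequality with the weight $|v\cdot\n|$, as asked in \cite[Question 1.8]{AAMN}. Niebel and Valentini \cite{NV} showed that this inequality fails on every bounded $C^{1,1}$ domain when $d\ge2$. They also showed that no weight $|v\cdot\n|^p$ works for all $C^1$ domains, even for bounded velocities.

On smoother domains one can use weaker traces and renormalization instead; see Mischler \cite{Mi}, Silvestre \cite{Si} and Zhu \cite{Zhu}. The result closest to ours is due to Valentini \cite{Val}. For $\ba=I$, $\bb=0$ and $C^{1,1}$ domains, she proves that \eqref{e.kramers} is well posed among the $\Hh$ functions which satisfy an integration by parts formula with a square-integrable boundary term. She leaves the Lipschitz case open. Avelin and Hou \cite{AH} treat bounded velocity domains and rough coefficients under a sign condition on $\nabla_v\cdot\bb$. They obtain well-posedness on $C^{1,1}$ domains and, on Lipschitz domains, existence together with uniqueness among solutions with bounded difference. They also construct Perron solutions on general open sets. Related problems are studied by variational, probabilistic and spectral methods in \cite{LN}, \cite{LRR} and \cite{FGM}.

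In this paper, for bounded measurable $\ba(x,v)$ and $\bb(x,v)$, we:
\begin{itemize}
\item construct a strong trace for all $\Hh$ functions, on a class of domains containing the Lipschitz ones, and use it to identify $\Ho(U)$;
\item prove well-posedness with $L^2$ inflow data on these domains, and determine exactly on which of them the problem is solvable in $\Ho(U)$;
\item prove well-posedness with zero inflow on every bounded open set;
\item treat nonconservative forces on the torus;
\item solve the Cauchy-Dirichlet problem and prove exponential convergence to equilibrium.
\end{itemize}

There are two main arguments. The first is a blow-up at almost every boundary point. It follows the treatment of normal traces by Ambrosio, Crippa and Maniglia \cite{ACM} (see also Vasseur \cite{Vas}), combined with renormalization in the sense of \cite{DL,Mi}. The additional difficulty here is that $v\cdot\nabla_xf$ is not a measure, since it contains a derivative in $v$. When we zoom in by a factor $r$ in $x$ alone, this term becomes the $v$-divergence of a field of size $o(r^{1/2})$, while $\nabla_vf$ has size $o(r^{-1/2})$. Averaging in $v$ at scale $r^{1/2}$ therefore removes it at no cost. No modulus of continuity of the normal is needed.

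The second argument deals with the lack of coercivity caused by $\bb$. We cut the solution into finitely many slices by its level sets, as Bottaro and Marina \cite{BM} did for elliptic equations. Truncation does not preserve the $\Hh$ bound, so the Poincar\'e inequality of \cite{AAMN} cannot be applied to the slices. We prove a version of it for nonnegative subsolutions. Such functions can be extended by zero, which is why the boundary does not enter the constants.

\subsection{Statements of the main results}

Let $\gamma$ be the standard Gaussian measure on $\R^d$, let $dm:=dx\,d\gamma(v)$, and write $\|\cdot\|$ for the norm of $L^2(m)$. Let $H^1_\gamma$ be the Gaussian Sobolev space and $H^{-1}_\gamma$ its dual. We set
\[
\V(U):=L^2(U;H^1_\gamma),\qquad \V^*(U):=L^2(U;H^{-1}_\gamma),\qquad \|f\|_\V^2=\|f\|^2+\|\nabla_vf\|^2 .
\]
The pairing $\la\cdot,\cdot\ra$ between $\V^*$ and $\V$ extends the scalar product of $L^2(m)$. As in \cite{AAMN},
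\[
\Hh(U):=\{f\in\V(U): v\cdot\nabla_xf\in\V^*(U)\},\qquad
\|f\|_{\Hh}^2:=\|f\|_\V^2+\|v\cdot\nabla_xf\|_{\V^*}^2 .
\]
Equation \eqref{e.kramers} is understood as an identity in $\V^*$. The following assumption is in force throughout.

\begin{assumption}
The coefficients are measurable functions of $(x,v)$ and, for some $\Lambda\ge1$,
\[
p\cdot\ba p\ge\Lambda^{-1}|p|^2,\qquad |\ba p|\le\Lambda|p|\quad (p\in\R^d),\qquad |\bb|\le\Lambda .
\]
\end{assumption}

To speak of boundary data, we need a surface measure and a normal.

\begin{definition}
A bounded open set $U\subseteq\R^d$ is \emph{admissible} if $\mathscr H^{d-1}(\partial U)<\infty$ and $\mathscr H^{d-1}(\partial U\setminus\partial^*U)=0$, where $\partial^*U$ is the reduced boundary.
\end{definition}

The first condition implies that $U$ has finite perimeter \cite[Proposition 3.62]{AFP}. Bounded Lipschitz domains are admissible. For admissible $U$, let $\sigma$ be the restriction of $\mathscr H^{d-1}$ to $\partial U$, let $\n:\partial^*U\to\mathbb S^{d-1}$ be the outer normal, and put
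\[
\Gamma:=\partial^*U\times\R^d,\quad \Gamma_\pm:=\{(x,v)\in\Gamma:\pm v\cdot\n(x)>0\},\quad
d\nu:=v\cdot\n\,d\sigma\,d\gamma,\quad \mu:=|\nu| .
\]
The measure $\mu$ is finite and has the same null sets as $\sigma\otimes\gamma$. Lebesgue spaces on $\Gamma$ are taken with respect to $\mu$. The space $\Ho(U)$ is the closure in $\Hh(U)$ of the functions in $C_c^\infty(\R^d\times\R^d)$ which vanish on $\Gamma_-$.

A measurable function $\tr f:\Gamma\to\R$ is the \emph{trace} of $f$ if, for $\sigma$-almost every $x$,
\begin{equation}\label{e.trace}
\lim_{r\to0}r^{-d}\int_{U\cap B_r(x)}\int_{\R^d}\min\{1,|f(y,v)-\tr f(x,v)|\}\,d\gamma(v)\,dy=0 .
\end{equation}
The trace is unique up to null sets, linear and order preserving, and it is the restriction to $\Gamma$ when $f$ is continuous on $\overline U\times\R^d$. By Theorem \ref{t.trace} below, every $f\in\Hh(U)$ has a trace.

\begin{theorem}[Well-posedness of the Dirichlet problem]\label{t.dirichlet}
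Let $U$ be admissible with $\diam U\le D$. For every $f^*\in\V^*(U)$ and $g\in L^2(\Gamma_-)$, there is a unique $f\in\Hh(U)$ such that $\cL f=f^*$ and $\tr f=g$ on $\Gamma_-$. For a constant $C(d,\Lambda,D)<\infty$,
\[
\|f\|_{\Hh(U)}+\|\tr f\|_{L^2(\Gamma_+)}\le C\bigl(\|f^*\|_{\V^*}+\|g\|_{L^2(\Gamma_-)}\bigr).
\]
\end{theorem}

On Lipschitz domains the trace used in \cite{Val} coincides with ours (Proposition \ref{p.weaktrace}). Theorem \ref{t.dirichlet} therefore answers the question raised there for the inflow problem with Gaussian velocities. The next theorem answers the question of \cite{AAMN}.

\begin{theorem}[Solvability in $\Ho$]\label{t.iff}
For admissible $U$, the following are equivalent.
\begin{enumerate}
\item[(i)] The map $\n:\partial^*U\to\mathbb S^{d-1}$ is continuous at $\sigma$-almost every point.
\item[(ii)] $\Ho(U)=\{f\in\Hh(U):\tr f=0\text{ on }\Gamma_-\}$.
\item[(iii)] For every $f^*\in\V^*(U)$, the equation $\cL f=f^*$ has a unique solution in $\Ho(U)$.
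\item[(iv)] The equation $\cL f=1$ has a solution in $\Ho(U)$.
\end{enumerate}
\end{theorem}

Condition (i) holds for bounded $C^1$ domains, for polyhedra and for bounded convex domains. It fails for some Lipschitz domains in every dimension $d\ge2$. Indeed, let $S\subseteq(0,1)$ be compact and nowhere dense, with positive measure, and let
\[
U=\bigl\{x\in(0,1)^{d-1}\times\R:\ -1<x_d<|S\cap[0,x_1]|\bigr\}.
\]
The top of $U$ has slope $1$ above almost every point of $S$, and slope $0$ above the dense open set $(0,1)\setminus S$.

Both theorems rest on the following properties of the function space.

\begin{theorem}[Traces and approximation]\label{t.trace}
Let $U$ be admissible. Every $f\in\Hh(U)$ has a trace, and convergence in $\Hh(U)$ implies convergence of the traces in $\mu$-measure. As an identity in $[0,\infty]$,
\begin{equation}\label{e.energy}
\int_{\Gamma_+}(\tr f)^2\,d\mu=\int_{\Gamma_-}(\tr f)^2\,d\mu+2\la v\cdot\nabla_xf,f\ra .
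\end{equation}
Moreover,
\begin{equation}\label{e.H0}
\Ho(U)=\{f\in\Hh(U):\tr f=0\ \ \mu\text{-a.e. on the closure }\overline{\Gamma_-}\}.
\end{equation}
\end{theorem}

For an arbitrary bounded open set, we need a form of the boundary condition which does not mention the normal. Consider the model operator
\[
\cL_0:=1+\nabla_v^*\nabla_v+v\cdot\nabla_x .
\]
We will see that $\cL_0e=1$ has a smallest nonnegative solution $e_U\in\Hh(U)$. It depends only on $U$ and serves as a distance to the inflow boundary. We define
\begin{equation}\label{e.Hm}
\Hm(U):=\text{the closure of }\{f\in\Hh(U): |f|\le Me_U\text{ for some }M<\infty\}.
\end{equation}
An \emph{exhaustion} of $U$ is an increasing sequence of smooth open sets $U_k\Subset U$ with union $U$.

\begin{theorem}[Arbitrary open sets]\label{t.open}
Let $U\subseteq\R^d$ be open with $\diam U\le D<\infty$. For every $f^*\in\V^*(U)$, there is a unique $f\in\Hm(U)$ with $\cL f=f^*$, and
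\[
\|f\|_{\Hh(U)}\le C(d,\Lambda,D)\|f^*\|_{\V^*}.
\]
For every exhaustion, the solutions on $U_k$ with zero inflow trace, extended by zero, converge to $f$ in $L^2(m)$. If $U$ is admissible, then $\Hm(U)=\{f\in\Hh(U):\tr f=0\text{ on }\Gamma_-\}$.
\end{theorem}

The same estimates extend \cite[Theorem 1.2]{AAMN}, where the density $\rho$ below is a multiple of $e^{-W}$, to all bounded forces.

\begin{theorem}[The torus]\label{t.torus}
There is a nonnegative $\rho\in\V(\T^d)$ with $\int\rho\,dm=1$ such that, for $f^*\in\V^*(\T^d)$, the equation $\cL f=f^*$ has a solution in $\Hh(\T^d)$ if and only if $\la f^*,\rho\ra=0$. In that case exactly one solution has $\int f\,dm=0$, and it satisfies $\|f\|_{\Hh}\le C(d,\Lambda)\|f^*\|_{\V^*}$.
\end{theorem}

For $Q=(0,t_1)\times U$, the space $\Hk(Q)$ and its traces are defined as above, with $(t,x)$ in place of $x$ and $\partial_t+v\cdot\nabla_x$ in place of $v\cdot\nabla_x$.

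\begin{theorem}[Cauchy-Dirichlet problem and convergence to equilibrium]\label{t.time}
Let $U$ be admissible with $\diam U\le D$, and let $t_1\in(0,\infty)$. For every $f^*\in\V^*(Q)$, $f_{\rm in}\in L^2(U;L^2_\gamma)$ and $g\in L^2((0,t_1)\times\Gamma_-)$, there is a unique solution $f\in\Hk(Q)$ of \eqref{e.kfp} with trace $f_{\rm in}$ at $t=0$ and $g$ on $(0,t_1)\times\Gamma_-$. If $g=0$ and $\n$ is continuous almost everywhere, then $f$ is a limit in $\Hk(Q)$ of smooth functions vanishing on $(0,t_1)\times\Gamma_-$.

If $f^*$ and $g$ do not depend on time and $f_\infty$ is the solution given by Theorem \ref{t.dirichlet}, then $f\in C([0,t_1];L^2(m))$ and
\[
\|f(t)-f_\infty\|\le Ce^{-ct}\|f_{\rm in}-f_\infty\|,
\]
where $C<\infty$ and $c>0$ depend only on $(d,\Lambda,D)$.
\end{theorem}

This supplies the solutions whose existence is assumed in \cite[Theorem 1.6]{AAMN}. We do not claim the prefactor $2$ stated there, since $\int f\,\bb\cdot\nabla_vf\,dm$ has no sign in general. Our constants come from a compactness argument on a torus and are not explicit.

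\subsection{Outline of the paper}
Section \ref{s.spaces} constructs the trace and proves Theorem \ref{t.trace}. Section \ref{s.ineq} contains the Poincar\'e inequality for subsolutions and the resulting a priori estimate. Theorems \ref{t.dirichlet}, \ref{t.iff}, \ref{t.open} and \ref{t.torus} are proved in Section \ref{s.kramers}, and Theorem \ref{t.time} in Section \ref{s.time}.

\section{Function spaces and traces}\label{s.spaces}

We treat the stationary and time-dependent settings together. Let either $N=d$ and $\xi(v)=v$, or $N=d+1$ and $\xi(v)=(1,v)$. For a bounded open set $\Omega\subseteq\R^N$, put
\[
T:=\xi(v)\cdot\nabla_z,\qquad dm:=dz\,d\gamma,\qquad X(\Omega):=\{f\in\V(\Omega):Tf\in\V^*(\Omega)\}.
\]
In this section $\Omega$ is admissible. We define $\Gamma_\pm$, $\nu$, $\mu$ and traces as before, with $\xi(v)\cdot\n$ in place of $v\cdot\n$ and $r^{-N}$ in \eqref{e.trace}. For each unit vector $\n$, we have $\xi(v)\cdot\n\ne0$ for almost every $v$.

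A \emph{test function} is an element of $C_c^\infty(\R^N\times\R^d)$; it need not vanish on $\Gamma$. Elements of $\V(\Omega)$ and $\V^*(\Omega)$ are extended by zero to $z\notin\Omega$. The operator $1+\nabla_v^*\nabla_v$ is the Riesz isometry from $\V$ onto $\V^*$. In particular, every element of $\V^*$ has the form $h+\nabla_v^*G$ with $h,G\in L^2(m)$.

We use three standard facts; see \cite[Theorem 3.59]{AFP} and \cite[Sections 2.4.3, 5.7 and 5.8]{EG}. First, $\int_{\Omega\times\R^d}T\phi\,dm=\int_\Gamma\phi\,d\nu$ for test functions $\phi$. Second, for $z\in\partial^*\Omega$ and $r\to0$, the sets $(\Omega-z)/r$ converge locally in measure to $H_z:=\{y:y\cdot\n(z)<0\}$, and
\begin{equation}\label{e.degiorgi}
r^{1-N}\int\eta\Bigl(\frac{z'-z}r\Bigr)\,d\sigma(z')\to\int_{\partial H_z}\eta\,d\mathscr H^{N-1}\qquad\text{for }\eta\in C_c(\R^N).
\end{equation}
Third, if $E\in L^1(\R^N)$, then
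\begin{equation}\label{e.density}
r^{1-N}\int_{B_r(z)}|E|\to0\qquad\text{for $\mathscr H^{N-1}$-almost every }z .
\end{equation}

\subsection{Traces of bounded functions}

Let $\cA$ be the set of bounded $u\in\V(\Omega)$ such that $Tu=h+\nabla_v^*G$ in $\Omega\times\R^d$ for some $h\in L^1(m)$ and $G\in L^2(m)^d$. For a test function $\phi$, set
\[
B_u(\phi):=\int_{\Omega\times\R^d}(u\,T\phi+h\phi+G\cdot\nabla_v\phi)\,dm .
\]
Step 1 below shows that $B_u$ does not depend on the choice of $h$ and $G$.

\begin{proposition}\label{p.bounded}
Every $u\in\cA$ has a bounded trace, and $B_u(\phi)=\int_\Gamma\phi\,\tr u\,d\nu$ for every test function $\phi$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We represent $B_u$ by a function on $\Gamma$. For $j\ge1$, split $\partial\Omega$ into finitely many Borel sets $P$ of diameter at most $1/j$. By the definition of Hausdorff measure, each $P$ can be covered by open balls $B_i$ centered on $P$, with radii $r_i\le1/j$ and $\sum r_i^{N-1}\le C\sigma(P)+\varepsilon_P$, where $\sum_P\varepsilon_P\le1/j$. Keep finitely many of these balls which still cover $\partial\Omega$, and let
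\[
\chi_j(z):=\one_\Omega(z)\min_i\min\{1,r_i^{-1}\dist(z,B_i)\}.
\]
The functions $\chi_j$ are Lipschitz, have compact support in $\Omega$, and tend to $1$ pointwise in $\Omega$. Since $|\nabla\chi_j|\le\sum_ir_i^{-1}\one_{2B_i}$,
\begin{equation}\label{e.cutoff}
\limsup_{j\to\infty}\int\psi|\nabla\chi_j|\,dz\le C\int\psi\,d\sigma\qquad\text{for every continuous }\psi\ge0 .
\end{equation}
Testing the equation for $u$ with $\chi_j\phi$ gives $B_u(\phi)=-\lim_j\int u\phi\,\xi\cdot\nabla\chi_j\,dm$. Hence $|B_u(\phi)|\le C\|u\|_\infty\int|\phi||\xi|\,d\sigma\,d\gamma$, and there is a measurable $q$ such that
\begin{equation}\label{e.q}
B_u(\phi)=\int_\Gamma q\phi\,d\sigma\,d\gamma,\qquad |q(z,v)|\le C\|u\|_\infty|\xi(v)| .
\end{equation}
Set $\theta:=q/(\xi\cdot\n)$. We must show that $\theta$ is bounded and is the trace of $u$.

\emph{Step 2.} We blow up \eqref{e.q}. Fix $z\in\partial^*\Omega$ at which \eqref{e.density} holds for $E:=\int(|\nabla_vu|^2+|G|^2+|h|)\,d\gamma$, and which is a Lebesgue point with respect to $\sigma$ of the map $z'\mapsto q(z',\cdot)\in L^1_\gamma$. Almost every $z$ has these properties. We claim that, for every $\eta\in C_c^\infty(\R^N)$,
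\begin{equation}\label{e.Ir}
I_r(v):=\int u(z+ry,v)\,\xi(v)\cdot\nabla\eta(y)\,dy\ \longrightarrow\ I(v):=q(z,v)\int_{\partial H_z}\eta
\quad\text{in }L^1_{\rm loc}(\R^d).
\end{equation}
Choosing $\phi(z',v)=r^{1-N}\eta((z'-z)/r)\psi(v)$ in \eqref{e.q}, we find that
\begin{equation}\label{e.blown}
I_r+h^r+\nabla_v^*G^r=q^r\quad\text{in the sense of distributions on }\R^d,
\end{equation}
where
\[
(h^r,G^r):=r\int(h,G)(z+ry,\cdot)\,\eta(y)\,dy,\qquad
q^r:=r^{1-N}\int q(z',\cdot)\,\eta\Bigl(\frac{z'-z}r\Bigr)\,d\sigma(z').
\]
By \eqref{e.degiorgi} and the Lebesgue point property, $q^r\to I$ in $L^1_\gamma$. By \eqref{e.density}, the integral of $E(z+ry)$ over the support of $\eta$ is $o(r^{-1})$. Therefore, on every ball $B\subseteq\R^d$,
\[
\|h^r\|_{L^1(B)}=o(1),\qquad \|G^r\|_{L^2(B)}=o(r^{1/2}),\qquad \|\nabla_vI_r\|_{L^2(B)}=o(r^{-1/2}).
\]
Convolve \eqref{e.blown} with a standard mollifier $\kappa_r$ in $v$ of width $r^{1/2}$. The first two bounds show that $\kappa_r*h^r$ and $\kappa_r*\nabla_v^*G^r$ tend to $0$ in $L^1_{\rm loc}$, so that $\kappa_r*I_r\to I$ in $L^1_{\rm loc}$. The third shows that $I_r-\kappa_r*I_r\to0$ in $L^2_{\rm loc}$. This proves \eqref{e.Ir}.

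\emph{Step 3.} We show that, for the same $z$ and every $\eta\in L^1(\R^N)$,
\begin{equation}\label{e.weak}
\int u(z+ry,\cdot)\,\eta(y)\,dy\to\theta(z,\cdot)\int_{H_z}\eta\qquad\text{in }L^1_\gamma .
\end{equation}
Take any sequence $r\to0$. Along a subsequence, for almost every $v$, the convergence \eqref{e.Ir} holds at $v$ for a countable set of functions $\eta$ which is $C^1$-dense in $C_c^\infty(B_k)$ for each integer $k$. Fix such a $v$ with $\xi(v)\cdot\n(z)\neq0$ and $\|u(\cdot,v)\|_\infty\le\|u\|_\infty$. Let $w$ be a weak-$*$ limit point of $u(z+r\,\cdot,v)$ in $L^\infty(\R^N)$. Then $w=0$ outside $H_z$, and
\[
\int w\,\xi(v)\cdot\nabla\eta=q(z,v)\int_{\partial H_z}\eta\qquad\text{for all }\eta\in C_c^\infty(\R^N).
\]
The function $\theta(z,v)\one_{H_z}$ has the same two properties. The difference is invariant under translations in the direction $\xi(v)$, which is transversal to $\partial H_z$, and it vanishes outside $H_z$. It is therefore zero. Thus $u(z+r\,\cdot,v)$ converges weakly-$*$ to $\theta(z,v)\one_{H_z}$ along the subsequence, and $|\theta(z,v)|\le\|u\|_\infty$. Dominated convergence in $v$ gives \eqref{e.weak} along the subsequence. The initial sequence was arbitrary, so \eqref{e.weak} follows.

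\emph{Step 4.} We upgrade \eqref{e.weak} to strong convergence by applying it to $u^2$. Let $\zeta_r$ be an even mollifier in $z$ of width $r$, and write $u_r:=\zeta_r*u$, and similarly $h_r$ and $G_r$. For a test function $\phi$, the function $\zeta_r*(u_r\phi)$ is bounded, compactly supported, smooth in $z$ and of class $H^1$. It may be used in \eqref{e.q}, as one sees by mollifying it in $v$. Since convolution in $z$ commutes with $T$ and $\nabla_v$, we obtain
\[
\int\Bigl(\tfrac12u_r^2\,T\phi+h_ru_r\phi+G_r\cdot\nabla_v(u_r\phi)\Bigr)dm
=\int_\Gamma\theta\,\bigl(\zeta_r*(u_r\phi)\bigr)\,d\nu .
\]
We have $\zeta_r*(u_r\phi)=\phi\,(\zeta_r*\zeta_r*u)+O(r)$. The kernel $\zeta_1*\zeta_1$ is even, so its integral over $H_z$ is $\frac12$. By \eqref{e.weak} and bounded convergence, the right side tends to $\frac12\int\theta^2\phi\,d\nu$. On the left, $u_r\to u$ boundedly and in $\V$, while $h_r\to h$ in $L^1$ and $G_r\to G$ in $L^2$. Hence
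\[
\int_{\Omega\times\R^d}\bigl(u^2\,T\phi+2(uh+G\cdot\nabla_vu)\phi+2uG\cdot\nabla_v\phi\bigr)\,dm=\int_\Gamma\theta^2\phi\,d\nu .
\]
This says that $u^2\in\cA$, and that the function associated with $u^2$ in Step 1 is $\theta^2$. Apply \eqref{e.weak} to $u$ and to $u^2$ with $\eta=\one_{B_1}$. Expanding the square, we get, for almost every $z$,
\[
r^{-N}\int_{\Omega\cap B_r(z)}\int_{\R^d}|u(y,v)-\theta(z,v)|^2\,d\gamma(v)\,dy\to0 .\qedhere
\]
\end{proof}

\subsection{Green's formula}

We first record the chain rule away from the boundary.

\begin{lemma}\label{l.chain}
Suppose that $f\in\V(\R^N)$ and $F\in\V^*(\R^N)$ satisfy $Tf=F$ in an open set $O\subseteq\R^N\times\R^d$. If $\beta\in C^2(\R)$ has bounded first and second derivatives, then
\[
\int\beta(f)\,T\phi\,dm+\la F,\beta'(f)\phi\ra=0\qquad\text{for all }\phi\in C_c^\infty(O).
\]
\end{lemma}

\begin{proof}
For small $r$, the mollifications in $z$ satisfy $Tf_r=F_r$ near the support of $\phi$. The identity holds for $(f_r,F_r)$ because $f_r$ is smooth in $z$. It passes to the limit because $F_r\to F$ in $\V^*$, while $f_r\to f$ and $\beta'(f_r)\phi\to\beta'(f)\phi$ in $\V$.
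\end{proof}

\begin{proposition}\label{p.green}
Every $f\in X(\Omega)$ has a trace, and convergence in $X(\Omega)$ implies convergence of the traces in $\mu$-measure. Let $\beta\in C^2(\R)$ have bounded first and second derivatives and finite limits at $\pm\infty$. If $\phi$ is a test function or $\phi=1$, then
\begin{equation}\label{e.green}
\int_{\Omega\times\R^d}\beta(f)\,T\phi\,dm+\la Tf,\beta'(f)\phi\ra=\int_\Gamma\beta(\tr f)\,\phi\,d\nu .
\end{equation}
\end{proposition}

\begin{proof}
Write $Tf=h+\nabla_v^*G$ with $h,G\in L^2(m)$. By Lemma \ref{l.chain}, in $\Omega\times\R^d$,
\[
T\beta(f)=\beta'(f)h+\beta''(f)\,G\cdot\nabla_vf+\nabla_v^*(\beta'(f)G).
\]
So $\beta(f)\in\cA$, and the left side of \eqref{e.green} is $B_{\beta(f)}(\phi)$. Define $\theta:=\tan(\tr(\arctan f))$, with values in $[-\infty,\infty]$. Since $\beta\circ\tan$ is uniformly continuous on $[-\frac\pi2,\frac\pi2]$, the trace of $\beta(f)$ is $\beta(\theta)$. Proposition \ref{p.bounded} thus gives \eqref{e.green} for test functions, with $\theta$ in place of $\tr f$. The case $\phi=1$ follows by a cutoff in $v$.

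Take $\beta(s)=1-e^{-s^2/k}$ and let $k\to\infty$. The left side of \eqref{e.green} tends to $0$, so $\int_{\{|\theta|=\infty\}}\phi\,d\nu=0$ for every test function $\phi$. Hence $\theta$ is finite $\mu$-almost everywhere. As \eqref{e.trace} is a statement of convergence in measure, it now passes from $\arctan f$ to $f$, and $\theta=\tr f$.

Finally, let $f_j\to0$ in $X(\Omega)$ and take $\beta(s)=1-e^{-s^2}$. By \eqref{e.green}, $\int\beta(\tr f_j)\phi\,d\nu\to0$ for every test function $\phi$. Since $\beta$ is bounded, this extends to all $\phi\in L^1(\mu)$. The choice $\phi=\operatorname{sign}(\xi\cdot\n)$ shows that $\tr f_j\to0$ in measure.
\end{proof}

\begin{corollary}\label{c.green}
Let $f,u\in X(\Omega)$. Let $\beta\in C^2(\R)$ be nonnegative and convex with $\beta''$ bounded, and let $\phi$ be a nonnegative test function or $\phi=1$. Then, in $[0,\infty]$,
\begin{equation}\label{e.convex}
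\int_{\Gamma_+}\beta(\tr f)\phi\,d\mu=\int_{\Gamma_-}\beta(\tr f)\phi\,d\mu+\int_{\Omega\times\R^d}\beta(f)\,T\phi\,dm+\la Tf,\beta'(f)\phi\ra .
\end{equation}
If the product $\tr f\,\tr u$ belongs to $L^1(\mu)$, then
\begin{equation}\label{e.bilinear}
\la Tf,u\ra+\la Tu,f\ra=\int_\Gamma\tr f\,\tr u\,d\nu .
\end{equation}
\end{corollary}

\begin{proof}
The functions $\beta_k:=k(1-e^{-\beta/k})$ increase to $\beta$. Since $(\beta')^2\le2\|\beta''\|_\infty\beta$, each $\beta_k$ may be used in \eqref{e.green}, and the $\beta_k''$ are uniformly bounded. By dominated convergence, $\beta_k'(f)\to\beta'(f)$ in $\V$. Monotone convergence on $\Gamma_+$ and on $\Gamma_-$ gives \eqref{e.convex}.

Now take $\beta(s)=s^2$ and $\phi=1$. Apply \eqref{e.green} with $\beta_k$ to $f+u$ and to $f-u$, and subtract. Since $|\beta_k(s+s')-\beta_k(s-s')|\le4|ss'|$, dominated convergence gives \eqref{e.bilinear}.
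\end{proof}

\subsection{Density of smooth functions}

\begin{proposition}\label{p.density}
Let $K\subseteq\partial\Omega\times\R^d$ be closed and let $O:=(\R^N\times\R^d)\setminus K$. The closure of $C_c^\infty(O)$ in $X(\Omega)$ is
\[
X_K:=\{f\in X(\Omega):\tr f=0\ \ \mu\text{-a.e. on }K\}.
\]
\end{proposition}

\begin{proof}
The space $X_K$ contains $C_c^\infty(O)$ and is closed by Proposition \ref{p.green}. It suffices to show that a continuous linear functional $\ell$ on $X(\Omega)$ which vanishes on $C_c^\infty(O)$ vanishes on $X_K$. Write $\ell(f)=\la F,f\ra+\la Tf,u\ra$ with $F\in\V^*(\Omega)$ and $u\in\V(\Omega)$. The assumption says that the zero extensions satisfy $Tu=F$ in $O$. In particular $u\in X(\Omega)$. Comparing Lemma \ref{l.chain} with \eqref{e.green} for $\beta=\arctan$, we get
\[
\int_\Gamma\arctan(\tr u)\,\phi\,d\nu=0\qquad\text{for all }\phi\in C_c^\infty(O).
\]
So $\tr u=0$ on $\Gamma\setminus K$. For $f\in X_K$ we then have $\tr f\,\tr u=0$, and $\ell(f)=0$ by \eqref{e.bilinear}.
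\end{proof}

\begin{proof}[Proof of Theorem \ref{t.trace}]
The first assertions are in Proposition \ref{p.green}, and \eqref{e.energy} is a case of \eqref{e.convex}. Let $K=\overline{\Gamma_-}$. The set of test functions vanishing on $\Gamma_-$ contains $C_c^\infty(O)$ and is contained in $X_K$. So \eqref{e.H0} follows from Proposition \ref{p.density}.
\end{proof}

\section{Functional inequalities for subsolutions}\label{s.ineq}

In this section $T=v\cdot\nabla_x$, and $U$ is either a bounded open set or a flat torus. The boundary condition enters only through the following inequality.

\begin{definition}
A function $f\in\Hh(U)$ has \emph{nonpositive inflow} if
\begin{equation}\label{e.inflow}
\int_{U\times\R^d}\beta(f)\,T\phi\,dm+\la Tf,\beta'(f)\phi\ra\ge0
\end{equation}
whenever $\beta\in C^2(\R)$ is convex, vanishes on $(-\infty,0]$ and has $\beta''$ bounded, and $\phi$ is a nonnegative test function or $\phi=1$.
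\end{definition}

By \eqref{e.convex}, this holds if $U$ is admissible and $\tr f\le0$ on $\Gamma_-$. On a torus it holds with equality for every $f$, by mollification in $x$. Taking $\phi=1$ and letting $\beta''$ increase to $\one_{(k,\infty)}$, we see that \eqref{e.inflow} implies
\begin{equation}\label{e.sign}
\la Tf,(f-k)_+\ra\ge0\qquad\text{for every }k\ge0 .
\end{equation}

\subsection{The Poincar\'e inequality for subsolutions}

Let $\T_L:=\R^d/L\mathbb Z^d$. We use three results of \cite{AAMN}:
\begin{itemize}
\item the inequality $\||v|f\|\le C\|f\|_\V$ (Section 3.3 there);
\item the compactness of the embedding $\Hh(\T_L)\hookrightarrow L^2(m)$ (Section 3.3);
\item the fact that $\cL_0:\Hh(\T_L)\to\V^*(\T_L)$ is an isomorphism (the penalized problem of Section 4.1, together with $\cL_01=1$).
\end{itemize}
The side length of the torus plays no role in them.

\begin{proposition}\label{p.poincare}
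There is a bounded nondecreasing function $\omega$, depending only on $(d,L)$ and with $\omega(0+)=0$, for which the following holds. Let $0\le w\in\V(\T_L)$ and $F\in\V^*(\T_L)$. Suppose that $Tw\le F$ in the sense of distributions and that $m(\{w>0\})\le\frac12L^d$. Then, for every measurable set $A$,
\[
\|w\one_A\|\le\omega(m(A))\bigl(\|\nabla_vw\|+\|F\|_{\V^*}\bigr).
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} We dominate $w$ by an $\Hh$ function. Let $u\in\Hh(\T_L)$ solve
\begin{equation}\label{e.dominate}
\cL_0u=w+\nabla_v^*\nabla_vw+F .
\end{equation}
Then $\|u\|_{\Hh}\le C(\|w\|_\V+\|F\|_{\V^*})$ and $\cL_0(w-u)\le0$. A mollification $p$ of $w-u$ in $x$ belongs to $\Hh(\T_L)$ and satisfies $\cL_0p\le0$. Testing with $p_+$ and using \eqref{e.sign} gives $p_+=0$. We also test \eqref{e.dominate} with $1$, and obtain
\begin{equation}\label{e.sandwich}
0\le w\le u,\qquad\int(u-w)\,dm=\la F,1\ra .
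\end{equation}
The unit ball of $\Hh(\T_L)$ is relatively compact in $L^2(m)$, so the squares of its elements are uniformly integrable. Hence $\|w\one_A\|\le\omega_0(m(A))(\|w\|_\V+\|F\|_{\V^*})$ for a function $\omega_0$ of the required type.

\emph{Step 2.} It remains to show that $\|w\|\le C(\|\nabla_vw\|+\|F\|_{\V^*})$. Otherwise, there are pairs $(w_j,F_j)$ as in the statement with $\|w_j\|=1$ and $\|\nabla_vw_j\|+\|F_j\|_{\V^*}\to0$. Along a subsequence, the corresponding $u_j$ converge in $L^2(m)$ to some $u$. By \eqref{e.sandwich}, $w_j\to u$ in $L^1(m)$, and then in $L^2(m)$ because $0\le w_j\le u_j$. So $\|u\|=1$ and $\nabla_vu=0$. Passing to the limit in \eqref{e.dominate} gives $v\cdot\nabla_xu=0$, and thus $u$ is constant. But $w_j$ vanishes on at least half of the space, so $\|w_j-u\|^2\ge\frac12$. This is a contradiction.
\end{proof}

\subsection{The a priori estimate}

\begin{proposition}\label{p.apriori}
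Let $U\subseteq\R^d$ be open with $\diam U\le D$, and let $\lambda\ge0$. If $f\in\Hh(U)$ has nonpositive inflow and $(\cL+\lambda)f=h\in L^2(m)$, then
\[
\|f_+\|_\V\le C(d,\Lambda,D)\|h_+\| .
\]
The same holds on $\T^d$, with $C=C(d,\Lambda)$, provided that $m(\{f>0\})\le\frac12$.
\end{proposition}

In particular, on a bounded open set, $h\le0$ implies $f\le0$. We refer to this as the \emph{maximum principle}.

\begin{proof}
In the first case we regard $U$ as a subset of $\T_L$ with $L=2D$, so that $|U|\le\frac12L^d$. In the second we take $L=1$.

\emph{Step 1.} We estimate the truncation $w:=(f-k)_+$, extended by zero, for $k\ge0$. Testing the equation with $w$ and using \eqref{e.sign} gives
\begin{equation}\label{e.truncenergy}
\Lambda^{-1}\|\nabla_vw\|^2\le\int(h_++\Lambda|\nabla_vw|)\,w\,dm .
\end{equation}
Next, use \eqref{e.inflow} with a function $\beta$ whose derivative rises from $0$ to $1$ on $[k,k+\varepsilon]$, and substitute the equation for $Tf$. The terms containing $\beta''$ and $\lambda$ have a favorable sign, so
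\[
-\int\beta(f)\,T\phi\,dm\le\int\beta'(f)\bigl((h_+-\bb\cdot\nabla_vf)\phi-\ba\nabla_vf\cdot\nabla_v\phi\bigr)\,dm .
\]
Here $\phi$ need not vanish near $\partial U$. Letting $\varepsilon\to0$, we find that
\[
Tw\le h_+-\bb\cdot\nabla_vw-\nabla_v^*(\ba\nabla_vw)\qquad\text{in all of }\T_L\times\R^d .
\]
Proposition \ref{p.poincare} now yields
\begin{equation}\label{e.truncpoincare}
\|w\one_A\|\le3\Lambda\,\omega(m(A))\bigl(\|\nabla_vw\|+\|h_+\|\bigr).
\end{equation}

\emph{Step 2.} We slice $f$ as in \cite{BM}. Fix $\delta>0$ with $6\Lambda^3\omega(\delta)\le1$. The function $k\mapsto m(\{f>k,\ \nabla_vf\ne0\})$ is continuous, because $\nabla_vf=0$ almost everywhere on each level set of $f$. So there are levels $\infty=k_0>k_1>\dots>k_J=0$, with $J\le1+L^d/\delta$, such that the sets
\[
A_j:=\{k_j<f\le k_{j-1},\ \nabla_vf\ne0\}
\]
have measure at most $\delta$. Put $w_j:=(f-k_j)_+$, $a_j:=\|\nabla_vw_j\|$ and $H:=\|h_+\|$, with $w_0=0$. We have $|\nabla_vw_j|\le|\nabla_vw_{j-1}|+\one_{A_j}|\nabla_vw_j|$. By \eqref{e.truncenergy} and \eqref{e.truncpoincare},
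\begin{align*}
\Lambda^{-1}a_j^2&\le(H+\Lambda a_{j-1})\|w_j\|+\Lambda a_j\|w_j\one_{A_j}\|\\
&\le\Bigl(C(H+a_{j-1})+\frac{a_j}{2\Lambda}\Bigr)(a_j+H).
\end{align*}
Hence $a_j\le C(H+a_{j-1})$. After $J$ steps we obtain $\|\nabla_vf_+\|\le CH$. The bound on $\|f_+\|$ follows from \eqref{e.truncpoincare}.
\end{proof}

\section{The Kramers equation}\label{s.kramers}

\subsection{The model problem}

In this subsection we return to the general setting of Section \ref{s.spaces}, and write $\cL_0=1+\nabla_v^*\nabla_v+T$ and $\cL_0^*=1+\nabla_v^*\nabla_v-T$.

\begin{proposition}\label{p.model}
Let $\Omega$ be admissible. For every $F\in\V^*(\Omega)$ and $g\in L^2(\Gamma_-)$, there is a unique $f\in X(\Omega)$ with $\cL_0f=F$ and $\tr f=g$ on $\Gamma_-$. It satisfies
\begin{equation}\label{e.model}
\|f\|_\V^2+\|\tr f\|_{L^2(\Gamma_+)}^2\le\|F\|_{\V^*}^2+\|g\|_{L^2(\Gamma_-)}^2 .
\end{equation}
\end{proposition}

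\begin{proof}
\emph{Step 1.} By \eqref{e.convex}, any solution satisfies
\[
2\|f\|_\V^2+\|\tr f\|_{L^2(\Gamma_+)}^2=\|g\|^2_{L^2(\Gamma_-)}+2\la F,f\ra .
\]
This gives \eqref{e.model} and uniqueness, and the equation then bounds $\|Tf\|_{\V^*}$. By these bounds and the continuity of the trace, it suffices to prove existence for $F\in C_c^\infty(\Omega\times\R^d)$ and bounded $g$.

\emph{Step 2.} We construct a bounded solution by duality. Let $\phi$ be a test function. Multiply $\cL_0^*\phi$ by $\beta'(\phi)$, where $\beta(s)=(\varepsilon^2+s^2)^{1/2}-\varepsilon$, integrate over $\Omega\times\R^d$, and let $\varepsilon\to0$. This gives
\[
\|\phi\|_{L^1(m)}+\|\phi\|_{L^1(\Gamma_-)}\le\|\cL_0^*\phi\|_{L^1(m)}+\|\phi\|_{L^1(\Gamma_+)} .
\]
So the right side of \eqref{e.veryweak} below is a bounded linear functional of the pair $(\cL_0^*\phi,\phi|_{\Gamma_+})\in L^1(m)\times L^1(\Gamma_+)$. By the Hahn-Banach theorem, there are bounded functions $f$ on $\Omega\times\R^d$ and $p$ on $\Gamma_+$ such that, for all test functions,
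\begin{equation}\label{e.veryweak}
\int f\,\cL_0^*\phi\,dm+\int_{\Gamma_+}p\phi\,d\mu=\int F\phi\,dm+\int_{\Gamma_-}g\phi\,d\mu .
\end{equation}

\emph{Step 3.} We show that $f$ solves the problem. By \eqref{e.veryweak}, $\cL_0f=F$ in $\Omega\times\R^d$, and $f$ is smooth there because $\cL_0$ is hypoelliptic \cite{H}. Multiply the equation by $f\chi_j\psi^2$, with $\chi_j$ as in \eqref{e.cutoff} and $\psi\in C_c^\infty(\R^d)$ a cutoff in $v$ satisfying $|\psi|,|\nabla\psi|\le1$. We get
\[
\int\chi_j\psi^2|\nabla_vf|^2\,dm\le C\|F\|^2+C\|f\|_\infty^2\Bigl(|\Omega|+\int|\nabla\chi_j|\,dz\Bigr).
\]
The right side is bounded uniformly in $j$ and $\psi$. So $f\in\V(\Omega)$, and $f\in X(\Omega)$ by the equation. Now \eqref{e.veryweak} reads
\[
\int f\,T\phi\,dm+\la Tf,\phi\ra=\int_\Gamma(p\one_{\Gamma_+}+g\one_{\Gamma_-})\,\phi\,d\nu .
\]
Since $f\in\cA$, Proposition \ref{p.bounded} shows that $\tr f=g$ on $\Gamma_-$.
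\end{proof}

In the stationary case, the reflection $v\mapsto-v$ gives the same result for $\cL_0^*$ with data on $\Gamma_+$. The next lemma introduces the coefficients. We set $\lambda_0:=\Lambda^3$.

\begin{lemma}\label{l.coercive}
Let $\Omega$ be a bounded open set or a torus, and let $Y\subseteq X(\Omega)$ be a closed subspace. Suppose that $\la Tf,f\ra\ge0$ on $Y$ and that $\cL_0:Y\to\V^*$ is bijective. Then, for $\lambda\ge\lambda_0$, the operator
\[
\mathcal M:=\nabla_v^*\ba\nabla_v+T+\bb\cdot\nabla_v+\lambda
\]
is an isomorphism from $Y$ onto $\V^*$, and $\|\mathcal M^{-1}\|\le C(\Lambda,\lambda)$.
\end{lemma}

\begin{proof}
By Young's inequality,
\begin{equation}\label{e.garding}
\la\mathcal Mf,f\ra\ge(2\Lambda)^{-1}\|f\|_\V^2\qquad\text{for }f\in Y .
\end{equation}
The same bound holds for $\mathcal M_s:=(1-s)\cL_0+s\mathcal M$, $s\in[0,1]$. Since $\mathcal M_s-T$ is bounded from $\V$ to $\V^*$, we get $\|f\|_X\le C\|\mathcal M_sf\|_{\V^*}$ uniformly in $s$. The method of continuity concludes.
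\end{proof}

\subsection{The boundary condition on an arbitrary open set}

For the rest of the section, $T=v\cdot\nabla_x$.

\begin{proposition}\label{p.space}
Let $U$ be a bounded open set. The equation $\cL_0e=1$ has a smallest nonnegative solution $e_U\in\Hh(U)$, and the space \eqref{e.Hm} has the following properties.
\begin{enumerate}
\item[(a)] The map $\cL_0:\Hm(U)\to\V^*(U)$ is bijective.
\item[(b)] If $f\in\Hh(U)$, $w\in\Hm(U)$ and $|f|\le w$, then $f\in\Hm(U)$.
\item[(c)] If $f\in\Hm(U)$, then $f$ and $-f$ have nonpositive inflow. In particular, $\la Tf,f\ra\ge0$.
\item[(d)] If $U$ is admissible, then $\Hm(U)=\{f\in\Hh(U):\tr f=0\text{ on }\Gamma_-\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1.} We construct a right inverse of $\cL_0$. Fix an exhaustion $(U_k)$. For $F\in\V^*(U)$, let $R_kF$ be the solution of $\cL_0f=F$ on $U_k$ with zero inflow trace, extended by zero. By \eqref{e.model}, $\|R_kF\|_\V\le\|F\|_{\V^*}$. If $0\le F\in L^2(m)$, the maximum principle and the monotonicity of the trace give $0\le R_kF\le R_{k+1}F$. By linearity and density, for every $F\in\V^*(U)$ the sequence $R_kF$ converges to a limit $RF$, strongly in $L^2(m)$ and weakly in $\V$.

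We have $\cL_0RF=F$. So $R:\V^*\to\Hh(U)$ is a bounded right inverse of $\cL_0$, and its range is closed. The maximum principle on $U_k$ also gives
\begin{equation}\label{e.minimal}
0\le RF\le u\qquad\text{whenever }0\le u\in\Hh(U)\text{ and }0\le\cL_0u=F\in L^2(m).
\end{equation}
Thus $e_U=R1$.

\emph{Step 2.} We prove (a) and (b). Let $f\in\Hh(U)$ satisfy $|f|\le w$ for some $w=RW$, and let $F:=\cL_0f$. On $U_k$, the functions $\pm(f-R_kF)-(w-R_kW)$ solve the homogeneous equation and have inflow trace $\tr(\pm f-w)\le0$. Hence $|f-R_kF|\le w-R_kW$ on $U_k$. Letting $k\to\infty$ gives $f=RF$.

Taking for $w$ a multiple of $e_U$, we see that $\Hm(U)$ is contained in the range of $R$. Conversely, $|RF|\le\|F\|_\infty e_U$ for bounded $F$, and such $F$ are dense in $\V^*$. So $\Hm(U)$ is the range of $R$, and (a) and (b) follow.

\emph{Step 3.} We prove (c). Let $f=RF$ and $f_k=R_kF$. Since $\beta(0)=\beta'(0)=0$, the inequality \eqref{e.inflow} on $U_k$ can be written with integrals over $U\times\R^d$ as
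\begin{multline*}
\int\beta''(f_k)|\nabla_vf_k|^2\phi\,dm\le\la F,\beta'(f_k)\phi\ra\\
+\int\bigl(\beta(f_k)\,T\phi-\beta'(f_k)(f_k\phi+\nabla_vf_k\cdot\nabla_v\phi)\bigr)\,dm .
\end{multline*}
We have $\beta(f_k)\to\beta(f)$ in $L^1(m)$, and $\beta'(f_k)\to\beta'(f)$ strongly in $L^2(m)$ and weakly in $\V$. So the right side converges. The left side is lower semicontinuous, because $\beta''(f_k)^{1/2}\nabla_vf_k$ converges weakly in $L^2(m)$ to $\beta''(f)^{1/2}\nabla_vf$. This gives \eqref{e.inflow} for $f$, and likewise for $-f$. The last claim of (c) follows from \eqref{e.sign} with $k=0$.

\emph{Step 4.} We prove (d). Let $R_UF$ be the solution given by Proposition \ref{p.model} on $U$ with $g=0$. For $0\le F\in L^2(m)$, the maximum principle and \eqref{e.minimal} give $0\le RF\le R_UF$. So $\tr RF=0$ on $\Gamma_-$, and $RF=R_UF$ by uniqueness. By linearity and density, $R=R_U$.
\end{proof}

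\subsection{Well-posedness}

\begin{proof}[Proof of Theorem \ref{t.open}]
By Proposition \ref{p.space} and Lemma \ref{l.coercive}, $\cL+\lambda:\Hm(U)\to\V^*$ is an isomorphism for $\lambda\ge\lambda_0$. Let $\lambda\in[0,\lambda_0]$, $f\in\Hm(U)$ and $F:=(\cL+\lambda)f$. Set $f_1:=(\cL+\lambda_0)^{-1}F$. Then
\[
(\cL+\lambda)(f-f_1)=(\lambda_0-\lambda)f_1\in L^2(m).
\]
Proposition \ref{p.apriori}, applied to $\pm(f-f_1)$, gives $\|f-f_1\|_\V\le C\|f_1\|\le C\|F\|_{\V^*}$. Using the equation to bound $Tf$, we obtain
\[
\|f\|_{\Hh}\le C(d,\Lambda,D)\|(\cL+\lambda)f\|_{\V^*}\qquad\text{for all }\lambda\in[0,\lambda_0].
\]
By the method of continuity, $\cL+\lambda$ is an isomorphism for every $\lambda\ge0$. The last assertion of the theorem is Proposition \ref{p.space}(d).

It remains to consider the solutions $f_k$ on an exhaustion. The estimate is uniform in $k$, so we may assume that $0\le f^*\in L^2(m)$. The maximum principle gives $0\le f_k\le f_{k+1}\le f$. So $f_k$ converges in $L^2(m)$, and weakly in $\V$, to a solution $\tilde f\in\Hh(U)$ with $0\le\tilde f\le f$. By Proposition \ref{p.space}(b), $\tilde f\in\Hm(U)$, and hence $\tilde f=f$.
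\end{proof}

From now on, $\cL^{-1}$ denotes the inverse of $\cL:\Hm(U)\to\V^*(U)$.

\begin{proof}[Proof of Theorem \ref{t.dirichlet}]
Let $f_0$ be given by Proposition \ref{p.model} with $F=0$ and inflow data $g$. By Proposition \ref{p.space}(d), $f$ solves the problem if and only if $f-f_0\in\Hm(U)$ and $\cL(f-f_0)=f^*-\cL f_0$. Theorem \ref{t.open} and \eqref{e.model} give existence, uniqueness and the bound in $\Hh(U)$. The bound on $\Gamma_+$ follows from \eqref{e.energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.torus}]
By Lemma \ref{l.coercive}, $\cL+\lambda_0:\Hh(\T^d)\to\V^*$ is an isomorphism. Suppose that $\cL f=f^*$. Let $f_1:=(\cL+\lambda_0)^{-1}f^*$, and let $c$ be a median of $f-f_1$. Proposition \ref{p.apriori}, applied to $\pm(f-f_1-c)$, gives $\|f-c\|_{\Hh}\le C\|f^*\|_{\V^*}$. This implies the stated estimate, and shows that the kernel of $\cL$ consists of the constants.

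By the compact embedding, $\cL$ is a Fredholm operator of index zero. Its range is therefore the annihilator of some nonzero $\rho\in\V$. It remains to show that $\rho$ has a sign. The operator $P:=\lambda_0(\cL+\lambda_0)^{-1}$ is compact on $L^2(m)$ and its fixed points are the constants, so the fixed points of $P^*$ form a line. This line contains $\rho$, because $1-P=\cL(\cL+\lambda_0)^{-1}$. Moreover, $P$ preserves positivity: if $(\cL+\lambda_0)f\le0$, then testing with $f_+$ gives $f_+=0$, as in \eqref{e.garding}. Hence $|\rho|\le P^*|\rho|$. Both sides have the same integral since $P1=1$, so they are equal. Thus $|\rho|$ is a multiple of $\rho$, and we normalize it.
\end{proof}

\begin{remark}[Variational characterization]
The variational principle of \cite{AAMN} extends to the Dirichlet problem. For $\ba=I$, consider the functional $\frac12\|\nabla_vf-\mathbf j\|^2$ on the pairs $(f,\mathbf j)\in\Hm(U)\times L^2(m)^d$ with $\nabla_v^*\mathbf j=f^*-Tf-\bb\cdot\nabla_vf$. The difference $(f,\mathbf j)$ of two such pairs satisfies $\cL f=\nabla_v^*(\nabla_vf-\mathbf j)$, so $\|f\|_{\Hh}+\|\mathbf j\|\le C\|\nabla_vf-\mathbf j\|$ by Theorem \ref{t.open}. The functional is therefore uniformly convex, and it vanishes exactly at the solution.
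\end{remark}

\subsection{Comparison with other formulations of the boundary condition}

\begin{proof}[Proof of Theorem \ref{t.iff}]
\emph{Step 1.} We show that (i) is equivalent to $\mu(E)=0$, where $E:=\Gamma_+\cap\overline{\Gamma_-}$. If $\n$ is continuous at $x$, then the section $E_x:=\{v:(x,v)\in E\}$ is empty. If it is not, there are $x_j\to x$ in $\partial^*U$ with $\n(x_j)\to\n'\ne\n(x)$. Then $E_x$ contains the nonempty open set $\{v:v\cdot\n(x)>0>v\cdot\n'\}$. The claim follows from Fubini's theorem.

In view of \eqref{e.H0}, (i) implies (ii). By Theorem \ref{t.dirichlet}, (ii) implies (iii), which clearly implies (iv).

\emph{Step 2.} We show that (iv) implies $\mu(E)=0$. By \eqref{e.H0}, the solution in (iv) is $\cL^{-1}1$, and its trace vanishes on $E$. For bounded $h$, the maximum principle gives $|\cL^{-1}h|\le\|h\|_\infty\cL^{-1}1$. By density and the continuity of the trace, every $f\in\Hm(U)$ has zero trace on $E$.

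Let $u\in\Hh(U)$ solve $\cL_0^*u=0$ with $\tr u=\one_E$ on $\Gamma_+$. For every $f\in\Hm(U)$ we have $\tr f\,\tr u=0$. So \eqref{e.bilinear} gives
\[
\la\cL_0f,u\ra=\la\cL_0^*u,f\ra=0 .
\]
Since $\cL_0$ maps $\Hm(U)$ onto $\V^*$, we conclude that $u=0$. Hence $\mu(E)=0$.
\end{proof}

In \cite{Val}, the boundary values of $f$ are defined to be a function $\theta\in L^2(\Gamma)$, when one exists, such that
\begin{equation}\label{e.weaktrace}
\int_{U\times\R^d}f\,T\phi\,dm+\la Tf,\phi\ra=\int_\Gamma\theta\phi\,d\nu\qquad\text{for all test functions }\phi .
\end{equation}

\begin{proposition}\label{p.weaktrace}
Let $U$ be a bounded Lipschitz domain, $f\in\Hh(U)$ and $\theta\in L^2(\Gamma)$. Then \eqref{e.weaktrace} holds if and only if $\theta=\tr f$.
\end{proposition}

\begin{proof}
If $\theta=\tr f$, then \eqref{e.weaktrace} is a case of \eqref{e.bilinear}. Assume conversely that \eqref{e.weaktrace} holds.

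Every bounded $u\in\Hh(U)$ is a limit in $\Hh(U)$ of uniformly bounded test functions. To see this, cut off in $v$ and apply a partition of unity in $x$. Replace each piece $u'$ by $\int u'(x+ry,v)\eta(y)\,dy$, where $\eta$ is a smooth probability density supported in an interior cone of the corresponding Lipschitz chart. This operation commutes with $T$ and $\nabla_v$ in $U\times\R^d$, and its result is smooth in $x$. Finally, mollify in $v$. The traces of these approximations converge boundedly and in measure, so \eqref{e.weaktrace} yields
\begin{equation}\label{e.weaktrace2}
\la Tf,u\ra+\la Tu,f\ra=\int_\Gamma\theta\,\tr u\,d\nu .
\end{equation}

Given $\psi\in C_c^\infty(U\times\R^d)$, let $u$ solve $\cL_0^*u=\psi$ with $\tr u=0$ on $\Gamma_+$. It is bounded, by the proof of Proposition \ref{p.model}. Then \eqref{e.weaktrace2} gives
\[
\int f\psi\,dm=\la\cL_0f,u\ra+\int_{\Gamma_-}\theta\,\tr u\,d\mu .
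\]
By \eqref{e.bilinear}, the same identity holds for the solution $\tilde f$ of $\cL_0\tilde f=\cL_0f$ with $\tr\tilde f=\theta$ on $\Gamma_-$. Hence $f=\tilde f$, and so $\tr f\in L^2(\Gamma)$. Now \eqref{e.weaktrace} holds with both $\theta$ and $\tr f$, and these functions must coincide.
\end{proof}

\section{The kinetic Fokker-Planck equation}\label{s.time}

\subsection{Exponential decay in time}

Let $U$ be any open set with $\diam U\le D$. Let $A$ be the operator $\cL$ on $L^2(m)$ with domain $\{f\in\Hm(U):\cL f\in L^2(m)\}$. By \eqref{e.garding} and Lemma \ref{l.coercive}, $A+\lambda_0$ is maximal accretive. So $-A$ generates a strongly continuous semigroup $(S_t)$ with $\|S_t\|\le e^{\lambda_0t}$. For every $\lambda\ge0$, the resolvent $(A+\lambda)^{-1}$ exists by the proof of Theorem \ref{t.open}, and it preserves positivity by the maximum principle. Hence so does $S_t$.

For positive semigroups on $L^2$, a positive bounded inverse implies exponential decay; see Greiner and Nagel \cite{GN} and Datko \cite{Da}. We include the argument in order to follow the constants.

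\begin{proposition}\label{p.decay}
We have $\|S_t\|\le Ce^{-ct}$ for all $t\ge0$, where $C<\infty$ and $c>0$ depend only on $(d,\Lambda,D)$.
\end{proposition}

\begin{proof}
For complex-valued $f\in L^2(m)$, $\tau\in\R$ and $t>0$, positivity gives the pointwise bound
\[
\Bigl|\int_0^te^{-i\tau s}S_sf\,ds\Bigr|\le\int_0^tS_s|f|\,ds=A^{-1}|f|-S_tA^{-1}|f|\le A^{-1}|f| .
\]
By Plancherel's theorem and Theorem \ref{t.open}, convolution with the kernel $\one_{[0,t]}(s)S_s$ has norm at most $\|A^{-1}\|\le C$ on $L^2(\R;L^2(m))$. Apply it to the function $\one_{[0,1]}(s)S_sf$. The result equals $S_sf$ for $s\in[1,t]$. Letting $t\to\infty$, we obtain
\[
\int_0^\infty\|S_sf\|^2\,ds\le C\|f\|^2 .
\]
For $t\ge1$ we have $\|S_tf\|^2\le e^{2\lambda_0}\int_{t-1}^t\|S_sf\|^2\,ds$, so $\sup_t\|S_t\|\le C$. It follows that
\[
t\|S_tf\|^2\le C\int_0^t\|S_sf\|^2\,ds\le C\|f\|^2 .
\]
Thus $\|S_{t_0}\|\le\frac12$ for some $t_0(d,\Lambda,D)$, and the semigroup property concludes.
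\end{proof}

\subsection{Well-posedness of the Cauchy-Dirichlet problem}

\begin{proof}[Proof of Theorem \ref{t.time}]
\emph{Step 1.} We prove existence and uniqueness. The cylinder $Q=(0,t_1)\times U$ is admissible in $\R^{d+1}$. Up to a null set, its boundary consists of $\{0,t_1\}\times U$ and $(0,t_1)\times\partial^*U$, with surface measures $dx$ and $dt\,d\sigma$. For $\xi(v)=(1,v)$ we have $X(Q)=\Hk(Q)$, and the inflow boundary is
\[
\bigl(\{0\}\times U\times\R^d\bigr)\cup\bigl((0,t_1)\times\Gamma_-\bigr).
\]
By Propositions \ref{p.green} and \ref{p.model} and by \eqref{e.convex}, the subspace $Y$ of functions with zero inflow trace satisfies the assumptions of Lemma \ref{l.coercive}. Lifting the data by Proposition \ref{p.model}, we see that the problem for $\partial_t+\cL+\lambda_0$ has a unique solution, which depends continuously on the data. Multiplication by $e^{\lambda_0t}$ gives the same result for \eqref{e.kfp}.

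Suppose that $g=0$ and that $\n$ is continuous almost everywhere. Then $\mu(\overline{\Gamma_-}\setminus\Gamma_-)=0$ by Step 1 of the proof of Theorem \ref{t.iff}. The approximation statement follows from Proposition \ref{p.density} with $K=[0,t_1]\times\overline{\Gamma_-}$.

\emph{Step 2.} We show that $f(t)=S_tf_{\rm in}$ when $f^*=0$ and $g=0$. Let $p\in C^1([0,t_1])$ and $u\in\Hh(U)$. By the definition of the trace and Lebesgue's differentiation theorem, $p(t)u(x,v)$ has trace $p(t)\tr u$ on the lateral boundary and $p(0)u$ at $t=0$. Finite sums of such products with $u\in\Hm(U)$ are dense in $C^1([0,t_1];\Hm(U))$. By the continuity of the trace, every function in this space has zero trace on $(0,t_1)\times\Gamma_-$, and its trace at $t=0$ is its initial value.

If $f_{\rm in}$ is in the domain of $A^2$, then $t\mapsto S_tf_{\rm in}$ belongs to this space and solves the equation. It is therefore the solution from Step 1. Such initial data are dense in $L^2(m)$, and the general case follows by continuity.

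\emph{Step 3.} Suppose that $f^*$ and $g$ do not depend on time. By the first observation of Step 2, $f_\infty$ is the solution with initial value $f_\infty$. Hence $f(t)-f_\infty=S_t(f_{\rm in}-f_\infty)$, and Proposition \ref{p.decay} completes the proof.
\end{proof}

\end{document}
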